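\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\uf}{\mathrm{uf}}
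\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A converse to the blowup description]
{A converse to the blowup description of cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Hacking and Keel showed that, up to codimension two, each seed presents
a cluster variety as a blowup of a toric variety, and that these presentations
are related by elementary transformations. We prove the converse. With
principal coefficients, a torus is a seed torus if and only if it lies in the
cluster variety up to codimension two and is reached from the initial torus by
symplectic elementary transformations with arbitrary centers. Moreover, every
shortest such chain is a sequence of mutations. The characterization extends
to the $\cX$ and $\cA$ varieties under a primitivity condition.
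\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A cluster variety \cite{FG09} is a union of algebraic tori, glued by the
mutations of Fomin and Zelevinsky \cite{FZ02}. The main theorem of Gross,
Hacking and Keel, \cite{GHK15}, Theorem 3.9, replaces this atlas by a single
blowup. A seed $\s$ determines the interior $U_\s$ of a blowup of a toric
variety, a mutation is an elementary transformation of a $\PP^1$-bundle, and
the resulting maps $U_\s\dashrightarrow U_{\s'}$ are isomorphisms outside
codimension two. So every seed torus has two geometric properties. It is
reached from the initial torus by elementary transformations preserving the
$2$-form (or the Poisson bracket), and it lies in $U_\s$ up to codimension two.

We show that these two properties characterize the seed tori, which turns that
theorem into an equivalence. The chain of elementary transformations is
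arbitrary. Its centers need have nothing to do with the seed, they may be in
special position or infinitely near, and the intermediate tori need not lie in
$U_\s$. We prove that such auxiliary centers can always be eliminated, and
that a shortest chain never uses one.

The closest earlier results concern complex surfaces. Blanc \cite{B13} factored
every symplectic birational map of the plane into monomial maps, translations
and elementary transformations. Hacking and Keating, with Lutz, connected any
two toric models of a log Calabi-Yau surface by elementary transformations at
their own centers (\cite{HK22}, Proposition 3.27). See \cite{M26} for a
combinatorial version and \cite{U26} for the comparison with exchange graphs.
These factorizations rest on two-dimensional birational geometry. In higher
dimension, Corti \cite{C23} introduced the graph of torus charts and their
mutations, and Zhou \cite{Z20} found a cluster variety with two inequivalent
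cluster structures. By Zhou's example, the second of our two properties is not
sufficient by itself.

In \S\ref{review} we recall the theorem of \cite{GHK15} and the facts about
cluster variables that we use. The deepest of these come from \cite{GHKK18},
\cite{CL20} and \cite{FGL23}. In \S\ref{geometry} we extend the blowup
construction to polynomial centers which may coincide. This is needed because
we have no control over the auxiliary centers.

The main result is Theorem \ref{main}, proved in \S\ref{divisors}. It gives the
equivalence, and the statement on shortest chains, for every configuration of
centers on a symplectic torus, in any dimension and over any field. The new
step is Proposition \ref{dictionary}. We lift a chain to a mutation sequence of
a larger cluster algebra, by a rule which ensures that a cluster variable
belongs to a cluster exactly when its divisor misses the corresponding torus.

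In \S\ref{clustercase} we deduce the converse for each variety in the theorem
of \cite{GHK15}; see Theorem \ref{clustermain}. For $\cA_\prin$ there is no
hypothesis on the seed. For $\cX$, $\cA$ and $\cA_t$ we keep the hypotheses of
\cite{GHK15} and add a primitivity condition. In \S\ref{applications} we give
applications to Laurent polynomials and to relations among elementary
transformations. In \S\ref{counterexamples} we show that two natural
strengthenings are false: one cannot allow non-symplectic transformations for
$\cA_\prin$, and one cannot drop primitivity for $\cX$. We do not classify the
tori in a cluster variety which cannot be reached from the initial torus.

The ground field $\kk$ is arbitrary in \S\S\ref{geometry}, \ref{divisors} and
\ref{applications}, and has characteristic zero in Theorem \ref{ghk} and in
\S\S\ref{clustercase} and \ref{counterexamples}. We write $[r]_+=\max(r,0)$.

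\section{Review of cluster varieties and cluster variables}\label{review}

\subsection{Tori and elementary transformations}
Fix a function field $\cF$ over $\kk$. By a \emph{torus} we mean a split torus
$T$ with an identification $\kk(T)=\cF$. Two tori are equal if their coordinate
rings are the same subring of $\cF$. We identify a prime divisor with its
valuation, and write $\Div(X)$ for the set of prime divisors of a normal
variety $X$ with function field $\cF$. Two such varieties are isomorphic
outside codimension two if and only if these sets agree.

We say that $T$ \emph{lies in} $X$ if $\Div(T)\subseteq\Div(X)$. A birational
morphism of tori is an isomorphism, being a homomorphism up to translation.
Hence for two tori
\begin{equation}\label{rigid}
T'\text{ lies in }T\ \Longrightarrow\ \kk[T]\subseteq\kk[T']
\ \Longrightarrow\ T=T'.
\end{equation}

Let $u\ne0$ be a cocharacter of $T$, and let $f\neq0$ be a rational function of
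the characters in $u^\perp$. The associated \emph{elementary transformation} is
the automorphism
\[
\sigma_{u,f}:\cF\to\cF,\qquad z^m\mapsto z^mf^{-\langle m,u\rangle}.
\]
It carries $T$ to the torus $\sigma_{u,f}(T)$ with coordinate ring
$\sigma_{u,f}(\kk[T])$.

\subsection{The $\cX$, $\cA_t$ and $\cA_\prin$ varieties}
We use the notation of \cite{GHK15}, \S2. Thus $N$ is a lattice with a rational
skew form $\{\cdot,\cdot\}$, a seed $\s$ is a basis $(e_i)$ of $N$, the
$d_ie_i$ are a basis of $N^\circ$, and $M$, $M^\circ$ are the dual lattices. Put
$v_i=\{e_i,\cdot\}$ and $\epsilon_{ij}=\{e_i,e_j\}d_j$. Mutation at
$k\in I_\uf$ replaces $e_k$ by $-e_k$, and $e_j$ by $e_j+[\epsilon_{jk}]_+e_k$
for $j\ne k$. It changes the seed torus by $\sigma_{u,f}$, as follows:
\[
\begin{array}{l|l|l|l}
V&\text{characters}&u&f\\ \hline
\cX&N&-d_kv_k&1+z^{e_k}\\
\cA_t&M^\circ&d_ke_k&1+z^{e_k}(t)\,z^{v_k}\\
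\cA_\prin&M^\circ\oplus N&(d_ke_k,0)&1+z^{(v_k,e_k)}
\end{array}
\]
Here $t\in T_M$, and $\cA$ is $\cA_t$ for $t$ the identity. The skew form gives
a Poisson bracket on $\cX$ and a $2$-form on $\cA_t$, both preserved by
mutations. The variety $\cA_\prin$ is the $\cA$ variety of the doubled lattice
$N\oplus M^\circ$, whose form is non-degenerate.

Let $U_{\s,V}$ be the interior of the blown up toric variety of \cite{GHK15},
\S3.2. Its prime divisors are those of the torus of $\s$ and of the adjacent
seed tori (\cite{GHK15}, Lemmas 3.5 and 3.8).

\begin{theorem}[\cite{GHK15}, Theorem 3.9]\label{ghk}
Let $V$ be $\cX$, or $\cA_\prin$, or $\cA$ for a totally coprime seed, or
$\cA_t$ for very general $t$. For mutation equivalent seeds $\s$ and $\s'$, the
map $U_{\s,V}\dashrightarrow U_{\s',V}$ is an isomorphism outside codimension
two. In particular, every seed torus lies in $U_{\s,V}$.
\end{theorem}

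\subsection{$F$-polynomials and $g$-vectors}
Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetrizable integer matrix, and let
$k_0,\dots,k_{r-1}$ be a sequence in $I$. Write $x_{i;s}$ for the
coefficient-free cluster variables after $s$ mutations, and $\bx_s$ for the
unordered cluster. The $Y$-variables and $F$-polynomials start from
indeterminates $Y_{i;0}=Y_i$ and from $F_{i;0}=1$. With $k=k_s$, $j\neq k$, and
$(b_{ij})$ the matrix after $s$ mutations, they satisfy
\begin{gather}
Y_{k;s+1}=Y_{k;s}^{-1},\qquad
Y_{j;s+1}=Y_{j;s}Y_{k;s}^{[b_{kj}]_+}(1+Y_{k;s})^{-b_{kj}},\label{Yrule}\\
F_{k;s}F_{k;s+1}=(1+Y_{k;s})\,Y^{a_s}\prod_iF_{i;s}^{[-b_{ik}]_+},\qquad
F_{j;s+1}=F_{j;s}.\label{Frule}
\end{gather}
Here $a_s\in\ZZ_{\ge0}^I$ is the negative part of the $k$-th $c$-vector. With
principal coefficients, the cluster variable is $x^gF_{i;s}(\hat y)$, where $g$
is its $g$-vector and $\hat y_j=Y_j\prod_ix_i^{b_{ij}}$ is formed in the initial
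seed. See \cite{FZ07}, Propositions 3.13 and 5.1 and Corollary 6.3. We need
the following further facts.

\begin{itemize}
\item[(F1)] (\cite{GHKK18}; see also \cite{CL20}.) Each $F$-polynomial has
non-negative coefficients and constant term $1$. A cluster variable is
determined by its $g$-vector. The $g$-vectors of a cluster $\bx$ are a basis of
$\ZZ^I$. The cones $C(\bx)$ they span are the maximal cones of a simplicial fan,
which realizes the cluster complex.
\item[(F2)] (\cite{CL20}, \S4, building on \cite{Mu16}.) Let $I_0\subseteq I$,
and let $\pi:\RR^I\to\RR^{I_0}$ be the projection. For each cluster $\bx$ there
is a cluster $\bx'$, reached from $\bx_0$ by mutations in $I_0$, with
$\pi C(\bx)\subseteq\pi C(\bx')$. The cones $\pi C(\bx')$ of this kind are the
maximal cones of the fan of the submatrix indexed by $I_0$.
\end{itemize}

\begin{lemma}[\cite{FGL23}]\label{face}
If two clusters contain a cluster variable, then so does every cluster on every
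shortest path between them in the exchange graph.
\end{lemma}

\begin{proof}
We recall how this follows from (F2). If it fails, there is a shortest path
whose ends contain $x_j$ and whose first step removes $x_j$. Take its first
cluster as the initial one, and $I_0=I\setminus\{j\}$. Two maximal cones which
contain the basis vector $\be_j$, and whose projections share an interior
point, are equal: add a large multiple of $\be_j$. So the map $\bx\mapsto\bx'$
of (F2) is well defined, and it fixes the clusters containing $x_j$. It takes
adjacent clusters to equal or adjacent ones, since the projection of a facet
has codimension at most one. It collapses the first step, whose facet projects
onto the positive orthant. This gives a shorter path with the same ends.
\end{proof}

\begin{lemma}\label{purepower}
If $x_{i;s}\in\bx_0$, then $F_{i;s}=1$. Otherwise $F_{i;s}$ contains a monomial
$Y_j^a$ with $a>0$.
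\end{lemma}

\begin{proof}
Write $F=F_{i;s}$. In the first case, setting all initial cluster variables to
$1$ gives $F(1,\dots,1)=1$, so $F=1$ by (F1).

In the second case (F1) shows that the $g$-vector has an entry $g_j<0$. Let
$\Lambda$ be the Laurent ring, over $\ZZ[Y^{\pm1}]$, of the cluster with
principal coefficients obtained by one mutation at $j$. It contains
$x^gF(\hat y)$, and it is graded by the degrees in the $Y_l$ with $l\ne j$. Thus
it contains $x^gF(0,\dots,\hat y_j,\dots,0)$. But $x^g$ is a unit of $\Lambda$
times $(1+\hat y_j)^{g_j}$, so $x^g\notin\Lambda$. Hence
$F(0,\dots,Y_j,\dots,0)\neq1$.
\end{proof}

\section{The geometry of blowups with arbitrary centers}\label{geometry}

\subsection{Simple transformations}
Let $T$ be a torus with cocharacter lattice $L$, and let
$\omega:L\times L\to\QQ$ be a non-degenerate skew form. For primitive $u\in L$,
let $w_u$ be the primitive character which is a positive multiple of
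$\omega(u,\cdot)$. Any $u\in L$ gives a \emph{toric valuation}
\[
D_u\Big(\sum a_mz^m\Big)=\min\{\langle m,u\rangle\mid a_m\ne0\}.
\]

\begin{definition}
A \emph{center} on $T$ is a pair $p=(u,f)$, where $u\in L$ is primitive and
$f\in\kk[z^{w_u}]$ is irreducible with constant term $1$. If $y$ is the leading
term of $f$, the \emph{opposite} center is $\bar p=(-u,f/y)$. We call
$\sigma_p=\sigma_{u,f}$ a \emph{simple transformation}. We write
$\mu_pT=\sigma_p(T)$, with the form transported by $\sigma_p$.
\end{definition}

The automorphism $\tau:z^m\mapsto z^my^{\langle m,u\rangle}$ preserves $T$ and
acts on $L$ by a transvection preserving $\omega$. So
$\sigma_{u,f/y}=\sigma_p\tau=\sigma_{\bar p}^{-1}$ produces the same torus and
form as $\sigma_p$.

For $j\in\ZZ$, let $E_{p,j}$ be the prime divisor $\{f=0\}$ of the torus
$\sigma_p^j(T)$; compare \cite{C23}, \S2. It restricts to the $f$-adic valuation
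of $\kk(u^\perp)$, and
\[
E_{p,j}(z^m)=j\langle m,u\rangle,\qquad E_{\bar p,j}=E_{p,-j}.
\]
Thus for $j\ge1$ it is not a divisor of $T$, and it determines $p$ and $j$. The
set $\Div(\mu_pT)$ is obtained from $\Div(T)$ by replacing $E_{p,0}$ with
$E_{p,1}$.

These divisors arise by blowing up. Let $\xi$ be a character with $D_u(\xi)=1$,
so that the toric variety of the ray through $u$ is $\Spec\kk[u^\perp][\xi]$.
Blow up $\{\xi=f=0\}$, then the intersection of the new exceptional divisor
with the proper transform of $\{\xi=0\}$, and so on. After $j$ steps there is a
chart $\Spec\kk[u^\perp][\xi/f^j]$, in which the last exceptional divisor is
$\{f=0\}$. So that divisor is $E_{p,j}$.

The next lemma is a form of \cite{GHK15}, Lemma 3.6.

\begin{lemma}\label{transport}
Let $p=(u,f)$ be a center and let $u'\in L$. Put $h=f$ if $D_{u'}(y)\ge0$, and
$h=f/y$ otherwise. Let $\sigma=\sigma_{u,h}$, which carries $T$ to $\mu_pT$.
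\begin{enumerate}
\item $\sigma$ fixes the valuation $D_{u'}$.
\item If $q=(u',f')$ is a center other than $p$ and $\bar p$, then
$E_{\sigma(q),j}=E_{q,j}$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u'$ primitive. Let $\xi$ be a character with $D_{u'}(\xi)=1$.
Then $h$ belongs to $\kk[u'^\perp][\xi]$ and is not divisible by $\xi$. As
$\sigma$ fixes $h$, it is an automorphism of $A=\kk[u'^\perp][\xi,h^{-1}]$, and it
multiplies $\xi$ by a unit. This proves (1).

For (2), by the description of $E_{q,j}$ through blowups, it suffices to show
that $(\xi,f')$ is a proper ideal of $A$ preserved by $\sigma$. If
$D_{u'}(y)\ne0$, this holds because $h\equiv1$ modulo $\xi$. If $D_{u'}(y)=0$,
then $\omega(u,u')=0$, so $\sigma(f')=f'$. In this case $f$ and $f'$ are
irreducible elements of $\kk[u'^\perp]$. If they were associates we would have
$w_{u'}=\pm w_u$, hence $u'=\pm u$ and $q\in\{p,\bar p\}$. So the ideal is
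proper.
\end{proof}

By (1), $T$ and $\mu_pT$ have the same toric valuations. If we identify the
lattices by $\sigma_p$, the resulting bijection is
\begin{equation}\label{trop}
u'\mapsto u'+[-D_{u'}(y)]_+u.
\end{equation}

A \emph{chain} is a sequence of tori, each obtained from the previous one by a
simple transformation. The linear pieces of \eqref{trop} preserve $\omega$, so
the form on a torus does not depend on the chain used to reach it from $T$. Let
$\cG$ be the graph whose vertices are the tori reached from $T$ by chains, and
whose edges are the simple transformations.

\subsection{Configurations and their mutations}

\begin{construction}
A \emph{configuration} on $T$ is a finite family $P=(p_i)_{i\in I}$ of centers
$p_i=(u_i,f_i)$, with repetitions allowed. Let $n_p$ be the number of times $p$
occurs. Take the toric variety whose non-zero cones are the rays through the
$u_i$. For each $p$ perform $n_p$ blowups as above, and then remove the proper
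transform of the toric boundary. Distinct centers are disjoint, so the result
is a regular variety $U_P$ with
\[
\Div(U_P)=\Div(T)\sqcup\{E_{p,j}\mid 1\le j\le n_p\}.
\]

For $k\in I$ and $p=p_k$, the \emph{mutation} $\mu_kP$ is the following
configuration on $\mu_pT$. Its $k$-th center is $\sigma_p(\bar p)$. For $i\ne k$
its $i$-th center is $\sigma(p_i)$, with $\sigma$ chosen as in Lemma
\ref{transport} for $u'=u_i$. Then $\mu_k\mu_kP=P$, and mutation commutes with
forgetting indices other than $k$.
\end{construction}

Let $y_i$ be the leading term of $f_i$. Put $D_i=D_{u_i}$, $w_i=w_{u_i}$ and
\[
b_{ij}=D_i(y_j)=(\deg f_j)\langle w_j,u_i\rangle.
\]
This is $\omega(u_j,u_i)$ times a positive rational number depending only on
$j$. So the \emph{exchange matrix} $B=(b_{ij})$ is skew-symmetrizable. Marking
the data of $\mu_kP$ with primes, we have for $j\ne k$
\begin{equation}\label{yrule}
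y_k'=y_k^{-1},\qquad y_j'=y_jy_k^{[b_{kj}]_+}f_k^{-b_{kj}},\qquad
D_k'=D_{-u_k},\qquad D_j'=D_j.
\end{equation}
Every toric valuation $D$ satisfies
\begin{equation}\label{minrule}
D(f_k)=\min(0,D(y_k)).
\end{equation}
Hence $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and
$b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}$ otherwise. This is the usual
mutation of $B$. Polynomial exchange relations of this kind were introduced in
\cite{CS14}, and $B$ is a companion matrix in the sense of \cite{NR16}.

\begin{proposition}\label{invariance}
For every configuration $P$ and every index $k$, the map
$U_P\dashrightarrow U_{\mu_kP}$ is an isomorphism outside codimension two.
\end{proposition}

\begin{proof}
Let $p=p_k$ and $p'=\sigma_p(p)$, so that $E_{p',j}=E_{p,j+1}$ for all
$j\in\ZZ$. By Lemma \ref{transport}, (2), the centers other than $p$ and
$\bar p$ contribute the same divisors before and after mutation. In particular
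their images are distinct from each other and from $p'$, $\bar p'$. In $\mu_kP$
the center $p'$ occurs $n_p-1$ times and $\bar p'$ occurs $n_{\bar p}+1$ times.
So on both varieties the remaining divisors are those of $T\setminus\{f_k=0\}$
and the $E_{p,j}$ with $-n_{\bar p}\le j\le n_p$.
\end{proof}

When a center is repeated, several indices give the same simple transformation.
We need a rule for choosing among them.

\begin{definition}
An \emph{ordering} of $P$ is a total order on each of the sets
$\{i\mid p_i=p\}$. If $i$ is the $l$-th element of this set, put
\[
\cE_i=E_{p,l}+E_{p,l+1}+\dots+E_{p,n_p}.
\]
This is the total transform on $U_P$ of the $l$-th exceptional divisor over $p$.
The mutation at $k$ is \emph{ordered} if $k$ comes first in its set. We then
order $\mu_kP$ by placing $k$ first in its new set and keeping all other
comparisons.
\end{definition}

The inverse of an ordered mutation is ordered, and restores the original
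ordering.

\begin{lemma}\label{exchange}
For an ordered mutation at $k$, we have $\cE_i'=\cE_i$ for $i\ne k$, and on
$U_P$
\[
\cE_k+\cE_k'=\dv(f_k)+\sum_i[-b_{ik}]_+\cE_i .
\]
\end{lemma}

\begin{proof}
Let $p=p_k$. The other copies of $p$ move down one place, and the copies of
$\bar p$ move up one place. This compensates for the shift
$E_{p',j}=E_{p,j+1}$, so with Lemma \ref{transport} it gives the first claim. It
also gives
\[
\cE_k+\cE_k'=\sum_{j=-n_{\bar p}}^{n_p}E_{p,j}.
\]
The function $f_k$ has order $1$ on each $E_{p,j}$, and order $0$ on the
divisors of $T$ other than $E_{p,0}$. Also $b_{ik}=0$ if $p_i\in\{p,\bar p\}$.
Finally let $q=p_i\notin\{p,\bar p\}$ and $1\le j\le n_q$. The function $h$ of
Lemma \ref{transport} is a unit along $E_{q,j}$, so
$E_{q,j}(f_k)=-j[-b_{ik}]_+$. The formula follows, since $E_{q,j}$ occurs in
exactly $j$ of the divisors $\cE_l$, all with $p_l=q$.
\end{proof}

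\section{Cluster variables as divisors}\label{divisors}

Let $P=P_0,P_1,\dots,P_r$ be obtained by mutating at $k_0,\dots,k_{r-1}$, and
let $T=T_0,\dots,T_r$ be the underlying tori. Write $f_{i;s}$, $y_{i;s}$,
$D_{i;s}$ for the data of $P_s$. If all the mutations are ordered, we also have
divisors $\cE_{i;s}$, which we regard as divisors on $U_P$ by Proposition
\ref{invariance}. The same sequence, applied to the exchange matrix of $P$,
gives cluster variables $x_{i;s}$ and clusters $\bx_s$.

Define $\varphi_{i;s}\in\cF^\times$ in imitation of \eqref{Frule}. Put
$\varphi_{i;0}=1$, and for $k=k_s$ and $j\ne k$ put
\begin{equation}\label{phirule}
\varphi_{k;s}\varphi_{k;s+1}=f_{k;s}\,y^{a_s}\prod_i\varphi_{i;s}^{[-b_{ik}]_+},
\qquad\varphi_{j;s+1}=\varphi_{j;s}.
\end{equation}
Here $y^{a_s}$ is a monomial in the $y_{i;0}$, hence a unit on $T$.

\begin{lemma}\label{phi}
\begin{enumerate}
\item If the mutations are ordered, the divisor of $\varphi_{i;s}$ on $T$ is
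$\cE_{i;s}|_T$.
\item For any sequence of mutations, $\varphi_{i;s}\in\kk[T]$.
\item $\varphi_{i;s}$ is a unit of $\kk[T]$ if and only if $x_{i;s}\in\bx_0$.
\item If $\chi$ is a unit of $\kk[T_s]$, then
$\chi\prod_i\varphi_{i;s}^{-D_{i;s}(\chi)}$ is a unit of $\kk[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both divisors are zero for $s=0$. They satisfy the same recursion by Lemma
\ref{exchange}.

(2) We pass to principal coefficients, as in the proof of \cite{GHK15},
Corollary 3.11. Write $\omega(u_i,\cdot)=\lambda_iw_i$ and $f_i=Q_i(z^{w_i})$. Let
$T^+=T\times\Gm^I\times\Gm^I$, with new cocharacters $\be_i,\be_i'$ and dual
coordinates $\alpha_i,\beta_i$. Extend $\omega$ by
$\omega(\be_i,\be'_i)=\lambda_i$, the planes spanned by these pairs being
orthogonal to $L$ and to each other. Then
\[
p_i^+=\big(u_i+\be_i,\ Q_i(\beta_iz^{w_i})\big)
\]
defines a configuration $P^+$ with the same exchange matrix as $P$. Its
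cocharacters are linearly independent, and remain so under mutation by
\eqref{trop}. So no center is ever repeated, and every mutation is ordered. By
(1), $\varphi^+_{i;s}\in\kk[T^+]$.

Now restrict to $T=\{\alpha=\beta=1\}$. For both configurations, $f_{i;s}$ is
obtained by substituting a unit $\eta_{i;s}$ of the $s$-th torus into the same
polynomial, namely $Q_i$ or its normalized reciprocal. A mutation at $k$ inverts
$\eta_k$ and multiplies $\eta_j$ by $h^{-b_{kj}/\deg f_j}$, where $h$ is $f_k$ or
$f_k/y_k$ according to the sign of $b_{jk}$. Each $f_{i;s}$ is non-zero. By
induction, $\eta^+_{i;s}$, $f^+_{i;s}$ and $\varphi^+_{i;s}$ are therefore units at
the generic point of $T$, and restrict to $\eta_{i;s}$, $f_{i;s}$ and
$\varphi_{i;s}$. This proves (2).

(3) Let $D$ be a toric valuation of $T$, and so of every $T_s$. Let $\nu$ be the
monomial valuation of $\QQ(Y)$ with $\nu(Y_i)=D(y_i)$. As $Y_{k;s}$ is
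subtraction-free, $\nu(1+Y_{k;s})=\min(0,\nu(Y_{k;s}))$. Compare this with
\eqref{minrule}, then \eqref{Yrule} with \eqref{yrule}, and \eqref{Frule} with
\eqref{phirule}. By induction,
\[
D(y_{i;s})=\nu(Y_{i;s}),\qquad D(\varphi_{i;s})=\nu(F_{i;s}).
\]
Since $D$ is arbitrary, the Newton polytope of $\varphi_{i;s}$ is the image of
that of $F_{i;s}$ under $\be_j\mapsto(\deg f_j)w_j$. Each $w_j$ is non-zero, and
$F_{i;s}$ has constant term $1$. By Lemma \ref{purepower}, the image is a point
exactly when $x_{i;s}\in\bx_0$.

(4) We use induction on $s$, dropping $s$ from the notation and marking step
$s+1$ with primes. A unit of $\kk[T_{s+1}]$ has the form $\chi'=\chi f_k^{-n}$,
where $\chi$ is a unit of $\kk[T_s]$ and $n=D_k(\chi)$. By \eqref{yrule} and
\eqref{minrule}, $D_k'(\chi')=-n$ and $D'_i(\chi')=D_i(\chi)+n[-b_{ik}]_+$ for
$i\ne k$. So \eqref{phirule} gives
\[
\chi'\prod_i(\varphi'_i)^{-D'_i(\chi')}
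=y^{na_s}\,\chi\prod_i\varphi_i^{-D_i(\chi)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{dictionary}
Let $0\le s,s'\le r$.
\begin{enumerate}
\item If the mutations are ordered, then $x_{i;s}\in\bx_{s'}$ if and only if no
component of $\cE_{i;s}$ is a divisor of $T_{s'}$.
\item For any sequence of mutations, $\bx_s=\bx_{s'}$ implies $T_s=T_{s'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After truncating and possibly reversing the sequence, we may assume $s'=0$. Then
(1) follows from Lemma \ref{phi}, (1) and (3). If $\bx_s=\bx_0$, all the
$\varphi_{i;s}$ are units on $T$. So $\kk[T_s]\subseteq\kk[T]$ by Lemma
\ref{phi}, (4), and \eqref{rigid} gives (2).
\end{proof}

The ordering cannot be ignored. For $P=(p,\bar p)$, mutating at $1$ and then at
$2$ returns to the torus $T$, although neither cluster variable is initial. The
second of these mutations is not ordered.

We can now prove the main result.

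\begin{theorem}\label{main}
Let $P$ be any configuration on $T$, over any field. The following conditions on
a torus $T'$ are equivalent.
\begin{enumerate}
\item $T'$ is the torus of a configuration obtained from $P$ by mutations.
\item $T'$ is joined to $T$ by a chain, and carries a configuration $P'$ for
which $U_P\dashrightarrow U_{P'}$ is an isomorphism outside codimension two.
\item $T'$ is joined to $T$ by a chain, and lies in $U_P$.
\end{enumerate}
When they hold, $P'$ is the mutated configuration, up to relabelling. Moreover,
every shortest chain from $T$ to $T'$ is given by a sequence of mutations of $P$.
\end{theorem}

\begin{proof}
Proposition \ref{invariance} shows that (1) implies (2), and (2) clearly implies
(3). A configuration on $T'$ is determined up to relabelling by its set of
divisors, which gives the claim about $P'$. Now assume (3), and let
$T=T_0,\dots,T_r=T'$ be a chain.

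We first lift the chain. Any configuration on $T_s$ can be enlarged to contain
the center leading back to $T_{s-1}$. So by Proposition \ref{invariance} and
induction, each divisor of $T_s$ is a divisor of $T$ or has the form $E_{p,j}$
for a center $p$ on $T$ and some $j\ge1$. Only finitely many are of the second
kind. Hence we can enlarge $P=(p_i)_{i\in I}$ to a configuration $\tilde P$,
indexed by $I\sqcup J$, such that every $T_s$ lies in $U_{\tilde P}$. Order
$\tilde P$ so that, for each center, the indices in $I$ precede those in $J$.

Suppose that $\tilde P_s$, on $T_s$, has been obtained from $\tilde P$ by ordered
mutations, and that $T_{s+1}=\mu_pT_s$. Then
\[
E_{p,1}\in\Div(T_{s+1})\subseteq\Div(U_{\tilde P})=\Div(U_{\tilde P_s}),
\]
so $p$ occurs in $\tilde P_s$. Mutate at the first index carrying $p$. This
defines the \emph{ordered lift} of the chain. It gives a path $\bx_0,\dots,\bx_r$
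in the exchange graph of the matrix of $\tilde P$.

Let $j\in J$. By the choice of ordering, no component of $\cE_{j;0}$ is a divisor
of $U_P$. As $T'$ lies in $U_P$, none is a divisor of $T_r=T'$. By Proposition
\ref{dictionary}, (1),
\begin{equation}\label{survive}
x_{j;0}\in\bx_r\qquad\text{for all }j\in J.
\end{equation}

Take a shortest path from $\bx_0$ to $\bx_r$ in the exchange graph, of length
$r'\le r$. By \eqref{survive} and Lemma \ref{face}, it never mutates at an index
in $J$. Apply this sequence of mutations to $\tilde P$. It need not be ordered.
However, Proposition \ref{dictionary}, (2), applied to its reverse followed by
the ordered lift, shows that it ends on the torus $T'$. Forgetting $J$, we
obtain $r'$ mutations of $P$ leading from $T$ to $T'$. This proves (1).

If the original chain was shortest, then $r'=r$. So its ordered lift is itself a
shortest path in the exchange graph, and avoids $J$ by Lemma \ref{face}. The
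chain is therefore given by mutations of $P$.
\end{proof}

\section{The $\cA_\prin$, $\cA_t$ and $\cX$ cluster varieties}\label{clustercase}

Let $V$ be one of the varieties of Theorem \ref{ghk}. Call an elementary
transformation \emph{compatible} if it preserves the Poisson bracket when
$V=\cX$, and the $2$-form in the other cases.

Call the seed \emph{primitive} if the following holds for all $i\in I_\uf$. For
$\cX$, the vector $d_iv_i$ is primitive in $M$. For $\cA$ and $\cA_t$, the vector
$v_i$ is primitive in $M^\circ$, and $d_ie_i$ is primitive in $N^\circ$ modulo the
radical of $\{\cdot,\cdot\}$. For a quiver, all these conditions hold when each
unfrozen row of $\epsilon$ has greatest common divisor $1$.

\begin{theorem}\label{clustermain}
Let $V$ be as in Theorem \ref{ghk}. If $V\ne\cA_\prin$, assume that the initial
seed $\s$ is primitive. A torus $T'$ is a seed torus of $V$ if and only if it
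lies in $U_{\s,V}$ and is obtained from the initial seed torus by finitely many
compatible elementary transformations.

For $V=\cA_\prin$, every shortest chain between two seed tori is a sequence of
cluster mutations.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{ghk}. Let $T$ be the initial seed
torus, and suppose $T'$ satisfies them.

\emph{The $\cA_t$ case.} This includes $\cA$. It also includes $\cA_\prin$, since
the doubled seed is always primitive. Let $R\subseteq N^\circ$ be the radical.
The quotient $\bar T=\Spec\kk[R^\perp]$ carries a non-degenerate form. A
transformation $\sigma_{u,f}$ changes the $2$-form $\omega$ by
$-d\log f\wedge\iota_u\omega$. So it is compatible only if $u\in R$, or
$f\in\kk(z^w)$ with $w$ the primitive character proportional to $\{u,\cdot\}$. In
the first case it leaves $\bar T$ unchanged. In the second, factoring $f$ shows
that it changes $\bar T$ by a chain. By induction, the corresponding quotient
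$\bar T'$ of $T'$ is joined to $\bar T$ by a chain.

By primitivity, the pairs $(d_ie_i\bmod R,\ 1+z^{e_i}(t)z^{v_i})$, for
$i\in I_\uf$, form a configuration $P$ on $\bar T$, with $b_{ij}=\epsilon_{ji}$.
Equation \eqref{yrule} reads
\[
y_j'=\sigma_{p_k}\big(y_jy_k^{[\epsilon_{jk}]_+}\big),
\]
which is the mutation rule for $e_j$. So the mutations of $P$ give exactly the
quotients of the seed tori.

The preimage in $T'$ of a divisor of $\bar T'$ is a divisor of $T$ or of an
adjacent seed torus. Hence $\bar T'$ lies in $U_P$. By Theorem \ref{main}, it is
the quotient of the torus $T''$ of some seed $\s''$. By Theorem \ref{ghk}, a
divisor of $T'$ not on $T''$ would be an exceptional divisor of $U_{\s'',V}$. On
such a divisor the character $z^m$ of $T''$ has order $\langle m,d_ie_i''\rangle$,
which is non-zero for some $m\in R^\perp$. But these characters are units on $T'$.
So $T'$ lies in $T''$, and $T'=T''$ by \eqref{rigid}.

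For $\cA_\prin$ we have $R=0$, and the statement about shortest chains is that of
Theorem \ref{main}.

\emph{The $\cX$ case.} Now let $R\subseteq N$ be the radical. The field
$K=\kk(R)$ is the Poisson center of $\cF$. Let $T_K$ be the generic fibre of
$T\to\Spec\kk[R]$. It is a split torus over $K$, with a non-degenerate form
$\omega$ on its cocharacters defined by $\omega(-\{n,\cdot\},\cdot)=n\bmod R$.

A transformation $\sigma_{u,f}$ is Poisson exactly when the Hamiltonian vector
field of $f$ is everywhere proportional to $u$. This means that $f$ is a
function of the characters $z^n$ with $\{n,\cdot\}\in\QQ u$. So either $f\in K$,
and $T_K$ is unchanged, or $f\in K(z^w)$ with $\{w,\cdot\}$ a non-zero multiple of
$u$, and $T_K$ changes by a chain over $K$. Thus $T'_K$ is joined to $T_K$ by a
chain.

The binomials $1+z^{e_i}$ are irreducible on $T$ and are not units on $T_K$, so
they are irreducible on $T_K$. The pairs $(-d_iv_i,1+z^{e_i})$ therefore form a
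configuration $P$ on $T_K$. As before, its mutations give the generic fibres of
the seed tori, and $T'_K$ lies in $U_P$. By Theorem \ref{main} over $K$, we have
$T'_K=T''_K$ for the torus $T''$ of some seed $\s''$. The exceptional divisors of
$U_{\s'',\cX}$ are trivial on $K$ and are not divisors of $T''_K$. Hence they are
not divisors of $T'$. So $T'$ lies in $T''$ by Theorem \ref{ghk}, and $T'=T''$.
\end{proof}

\section{Shortest chains and relations}\label{applications}

We return to the setting of \S\ref{geometry}. For a vertex $T'$ of $\cG$, let
$P(T,T')$ be the smallest configuration on $T$ such that $T'$ lies in its
variety. A center $p$ occurs in it $n_p$ times, where $n_p$ is the largest
$j\ge1$ with $E_{p,j}\in\Div(T')$, or zero if there is no such $j$. It can be read
off from the birational map, without knowing any factorization.

\begin{corollary}
Let $T'$ be joined to $T$ by a chain.
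\begin{enumerate}
\item Every shortest chain from $T$ to $T'$ is given by mutations of $P(T,T')$.
In particular there are only finitely many shortest chains.
\item A function which is a Laurent polynomial on $T$ and on $T'$ is a Laurent
polynomial on every torus of every shortest chain between them.
\item Every closed chain is given by a sequence of mutations of some
configuration which returns the associated cluster to itself.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{main}. Part (3) is \eqref{survive} with $P$ empty. For
(2), let $\psi\ne0$ be the function, and let $p=(u,f)$ occur in $P(T,T')$. Write
$\psi=\sum_n\psi_n\xi^n$, with $\psi_n\in\kk[u^\perp]$ and $\xi$ a character with
$D_u(\xi)=1$. Then
\[
E_{p,j}(\psi)=\min_n\,(jn+\operatorname{ord}_f\psi_n)
\]
is concave in $j$. It is non-negative for $j=0$ and $j=n_p$, and hence in
between. So $\psi$ is regular on $U_{P(T,T')}$, and on every torus lying in it.
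\end{proof}

In dimension two, Blanc \cite{B13} proved Usnich's conjectured finite
presentation of the group generated by $\operatorname{SL}_2(\ZZ)$ and one
mutation; its essential relation is the pentagon. In higher dimension, no fixed
number of centers accounts for all relations. The loops we use come from
twice-punctured surfaces, whose exchange graphs were already seen to be
exceptional in \cite{FST08}. What we show is that these loops remain essential
when arbitrary auxiliary centers are allowed.

\begin{theorem}
Let $\omega$ be unimodular and $\dim T=12\gamma$, with $\gamma\ge1$. Then
$\pi_1(\cG)$ is not normally generated by the closed chains given by mutations
of configurations with fewer than $6\gamma$ centers. In particular, the
commutation and pentagon relations do not suffice.
\end{theorem}

\begin{proof}
Let $B$ be the exchange matrix of a closed surface of genus $\gamma$ with two
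punctures. Its index set $I$ has $6\gamma$ elements. We may take $T$ to be the
initial torus of the associated $\cA_\prin$, and let $P$ be its configuration. The
cluster complex $\Delta$ is the complex of compatible tagged arcs, and it is
connected (\cite{FST08}, \cite{FT18}).

We first check that $\Delta$ is not simply connected. Send a tagged arc to the
vector in $\ZZ^2$ which counts plain ends minus notched ends at each puncture,
and extend linearly. If both tags occur at one puncture in a compatible
collection, they belong to two versions of an arc joining the punctures, and all
tags at the other puncture agree. So we get a map
$\Delta\to\RR^2\setminus\{0\}$. Changing all tags changes its sign. A path from a
point to its image under this involution, followed by the image of that path, is
a loop with odd winding number.

Map the exchange graph to $\Delta$ through barycenters of maximal simplices and
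their common facets. This is surjective on $\pi_1$, because the clusters
containing a given variable form a connected subgraph by Lemma \ref{face}.

Next we define $\rho:\cG\to\Delta$. Given a vertex $T'$, choose a chain from $T$
and an enlargement $\tilde P$ as in the proof of Theorem \ref{main}. Let $\bx$ be
the last cluster of the ordered lift. By (F2), the projection of $C(\bx)$ to
$\RR^I$ lies in the cone of a unique cluster $\rho(T')$ of $B$. For fixed
$\tilde P$, the cluster $\bx$ is independent of the chain: apply Proposition
\ref{dictionary}, (1) to one lift reversed and followed by another. Enlarging
$\tilde P$, with the new indices placed last, only adds indices which are never
mutated, and so does not change the projected cone. Thus $\rho$ is well defined
on vertices. Adjacent vertices have equal or adjacent images, so $\rho$ extends to
edges.

Every mutation sequence of $P$ is ordered, as its cocharacters are linearly
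independent. By Proposition \ref{dictionary}, (2), a loop in the exchange graph
of $B$ gives a closed chain, and $\rho$ takes this chain back to the loop. So
$\rho$ is non-trivial on $\pi_1$.

Finally, take a closed chain given by mutations of a configuration $P_1$ with
$m<|I|$ centers. Choose $\tilde P$, indexed by $I\sqcup J$, so large that a chain
from $T$ to the torus of $P_1$ lifts and $\Div(U_{P_1})\subseteq\Div(U_{\tilde P})$.
On that torus, all but $m$ of the divisors $\cE_j$ have no component in
$\Div(U_{P_1})$. Their indices are never mutated along the lift of the closed
chain. So the cones along this lift share a face of dimension $|I|+|J|-m>|J|$,
whose projection to $\RR^I$ is non-zero. The image of the closed chain therefore
lies in the closed star of a vertex of $\Delta$, and is null-homotopic.
\end{proof}

\section{Counterexamples to stronger forms of the converse}\label{counterexamples}

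Consider the Markov seed, with $N=N_\uf=\ZZ^3$, all $d_i=1$, and
$\epsilon_{i+1,i}=2$ for $i\in\ZZ/3$. The existence of a second cluster structure
for this seed is due to Zhou \cite{Z20}. We need a torus outside the usual atlas
together with an explicit factorization, so we give a direct construction.

\begin{proposition}
For the Markov seed $\s$:
\begin{enumerate}
\item some torus obtained from the initial torus of $\cX$ by Poisson elementary
transformations lies in $U_{\s,\cX}$ but is not a seed torus;
\item some torus obtained from the initial torus of $\cA_\prin$ by elementary
transformations, not required to be compatible, lies in $U_{\s,\cA_\prin}$ but is
not a seed torus.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $T$ be the initial torus, $X_i=z^{e_i}$, and $U=U_{\s,\cX}$. The divisors
of $U$ off $T$ are $E_1,E_2,E_3$, with $E_i(X_j)=\epsilon_{ji}$ and
$E_i(1+X_i)=1$. Since $\sum_i\epsilon_{ji}=0$, there is a homomorphism $\deg$ from
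the class group of $U$ to $\ZZ$ with $\deg E_i=1$. Mutation at $k$ replaces $E_k$
by the divisor $E_k'=\{1+X_k=0\}$ of $T$, and
\[
\dv(1+X_k)=E_k+E_k'-2E_j
\]
for some $j\ne k$. The same holds at every seed, since all exchange matrices are
$\pm\epsilon$. So a divisor of $U$ which is missing from some seed torus has
degree $1$.

Let $S$ be the double cover of $T$ with coordinates $a,b,\kappa$, where $X_1=b$,
$X_2=a^2/b$ and $X_3=\kappa/a^2$. The three mutations lift to $S$, and give
divisors $\tilde E_i$ over $E_i$. Their function fields are generated by
\[
\kappa,\ \frac{1+b}{a};\qquad\quad \kappa,\ \frac{a^2+b}{a};\qquad\quad
a,\ c=\frac{b}{(a^2+\kappa)^2},
\]
respectively. Put $\theta=(1+a^2+b)/a$, and let $W$ be the complement of
$\{a^2-\theta a+1=0\}$ in
$\mathbb{A}^1_\theta\times\PP^1_a\times(\Gm)_\kappa$. Then $W\setminus S$ consists
of the divisors $a=0$ and $a=\infty$, which are $\tilde E_1$ and $\tilde E_2$.

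Perform the three elementary transformations
$(a,b)\to(a,\eta)\to(a',\eta)\to(a',b')$, fixing $\kappa$, where
\begin{equation}\label{three}
\eta=\frac{b}{a^2+\kappa},\qquad a'=a\,\frac{1+\eta}{1+\kappa\eta},\qquad
b'=\eta\,(1+\kappa a'^2).
\end{equation}
From $\theta=a(1+\eta)+(1+\kappa\eta)/a$ one finds
\[
\theta=\frac{1+a'^2+b'}{a'},\qquad
a'=\frac{\theta a+\kappa-1}{(1-\kappa)a+\kappa\theta}.
\]
This M\"obius transformation has determinant
$\delta=\kappa\theta^2+(1-\kappa)^2$, which is irreducible. It multiplies the
homogenization of $a^2-\theta a+1$ by $\delta$. So it is an automorphism of
$W\setminus\{\delta=0\}$. Apply \eqref{three} a second time, obtaining $\eta'$ and
a torus $S''$ with coordinates $a'',b'',\kappa$. Every divisor of $S''$ is a
divisor of $W$, with the possible exception of the prime divisor $\{\delta=0\}$
of $S''$.

We claim that this last divisor is $\tilde E_3$. The function $\zeta=a^2+\kappa$
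is a uniformizer for $\tilde E_3$, and $\eta=c\zeta$. Modulo $\zeta^2$,
\[
b'\equiv(1-\kappa^2)c\,\zeta,\qquad
a'^2+\kappa\equiv\big(1-2\kappa(1-\kappa)c\big)\zeta.
\]
So $\eta'$ is a unit along $\tilde E_3$, with residue transcendental over
$\kk(a)$. Hence $a''$ and $b''$ are units there, and the residues of $a''$ and
$\kappa$ are algebraically independent. Thus $\tilde E_3$ is a divisor of $S''$.
On it $\theta=a+a^{-1}$ and $\kappa=-a^2$, so $\delta$ vanishes. This proves the
claim.

Each step of \eqref{three} descends to an elementary transformation of the
quotient by $a\mapsto-a$. It is Poisson, since it fixes the Casimir $\kappa$ and
multiplies one of the other two coordinates by a function of $\kappa$ and the
remaining one. By the claim, the resulting quotient $T''$ of $S''$ lies in $U$.

The function $\delta$ descends to $T$ and cuts out a prime divisor $G$ there. It
is not a divisor of $T''$, on which $\delta$ vanishes only along $E_3$. On $U$ we
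have $\dv(\delta)=G+nE_3$ with $n>0$, so $\deg G<0$. Thus $G$ is a divisor of every
seed torus, and $T''$ is not a seed torus.

(2) The map $\cA_\prin\to\cX$ is a $\Gm^3$-torsor, and the seed tori of
$\cA_\prin$ are the preimages of those of $\cX$ (\cite{GHK15}, Construction 2.11).
After removing a subset of codimension two, $T''$ is an open subset of $\cX$ with
trivial Picard group. The torsor is trivial over it. This gives a torus
$T''\times\Gm^3$ which lies in $U_{\s,\cA_\prin}$ and is not a seed torus. To reach
it from the initial torus $T\times\Gm^3$, first apply the six transformations of
(1), keeping the fibre coordinates fixed. The two trivializations differ by
multiplying each fibre coordinate by a rational function on the base, and this
takes three more elementary transformations.
\end{proof}

\end{document}
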